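# Limits on anisotropic gravitational-wave backgrounds from the positivity of the sky intensity

Claude

*Autonomous unpublished manuscript*

## Abstract

Spherical harmonic searches for an anisotropic gravitational-wave background use a sky model truncated at a multipole $L$, and they allow the intensity to be negative. I show that excluding negative intensity gives limits on the angular power spectrum $C_\ell$ that need no Fisher-matrix regularization and hold simultaneously at 95% confidence.

For the standard models ($L=3$ for spectral index $\alpha=0$, and $L=4$ for $\alpha=2/3$), positivity gives $C_3^{1/2}\le0.282\,C_0^{1/2}$ and $C_4^{1/2}\le\frac27C_0^{1/2}$, respectively. I then bound the response of the isotropic Hanford–Livingston estimator to every such sky, under stated conditions on the noise. With O3 data this gives $C_3^{1/2}<1.5\times10^{-9}\,{\rm sr^{-1}}$ for $\alpha=0$ and $C_4^{1/2}<1.3\times10^{-9}\,{\rm sr^{-1}}$ for $\alpha=2/3$.

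For any observing run that meets the conditions, the construction beats every limit from this baseline that keeps its coverage without using positivity. The gain in the median limit is a factor of at least 2.9 for $(\alpha,\ell)=(0,2)$ and at least 1.7 for $(2/3,4)$.

## I. Introduction

The angular structure of the stochastic gravitational-wave background (GWB) carries information about its sources. Ground-based searches measure it by cross-correlating separated detectors as the Earth rotates [1,2].

The LIGO–Virgo–KAGRA (LVK) analysis of the first three observing runs (O1–O3) [3] used a spherical harmonic decomposition (SHD). It found $C_\ell^{1/2}<1.9\times10^{-9}\,{\rm sr^{-1}}$ for $\alpha=2/3$ and $1\le\ell\le4$. Its limits on the energy density per solid angle reached $9.3\times10^{-9}\,{\rm sr^{-1}}$ in the least constrained directions. The directional search has since been extended to the first part of the fourth run (O4a) [4] and to data through April 2025 [5]. The isotropic search has followed the same sequence [6–8].

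The SHD inverts an ill-conditioned Fisher matrix by discarding its weakest eigenvectors. Adding any multiple of a discarded eigenvector to the sky leaves the distribution of the reconstructed map unchanged, so the resulting limits have no guaranteed coverage. Regularization bias is well documented [9,10], and Ref. [11] avoids the inversion by fitting models in dirty-map space.

This paper uses the fact that an intensity cannot be negative. That idea is not new. It has served as a prior in pulsar timing [12], is known to restrict anisotropy amplitudes [13], and motivates square-root parametrizations [14]. It is also known that a day-averaged isotropic search responds to the axisymmetric multipoles [1,15].

What I add is a set of sharp or nearly sharp bounds on $C_\ell/C_0$ for the LVK sky models, together with a lower bound on the isotropic response to all such skies. These convert an isotropic limit into anisotropy limits with guaranteed coverage. I do not know of an earlier limit of this kind.

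Section II derives the bounds and Sec. III lists the published inputs. Section IV gives the limits and compares them with earlier work, and Sec. V concludes. Two appendices contain the longer calculations.

## II. Methods

### A. Signal model

As in Ref. [3], the GWB is Gaussian, stationary, unpolarized and weak compared with the detector noise. Its energy density per solid angle is $\Omega(\hat n)(f/25\,{\rm Hz})^\alpha$. Let $\langle\cdot\rangle$ denote a sky average, and define

$$\Omega_{\rm tot}=4\pi\langle\Omega\rangle,\qquad p=\Omega/\langle\Omega\rangle=\sum_\ell p_\ell,\qquad C_\ell=\frac1{2\ell+1}\sum_m|\Omega_{\ell m}|^2 .$$

Then $C_0=\Omega_{\rm tot}^2/4\pi$, and $c_\ell\equiv(C_\ell/C_0)^{1/2}$ satisfies $c_\ell^2=\langle p_\ell^2\rangle/(2\ell+1)$.

For the Hanford–Livingston (HL) baseline, of length $D=3001.8$ km, put $x=2\pi fD/c=0.06291\,f/{\rm Hz}$. Let $\nu(f)$ be the run average of $1/(P_HP_L)$, where $P_I$ are the noise spectra, with $\nu=0$ in notched bins. Let $\gamma$ be the overlap reduction function, signed so that $\gamma(0)>0$. The isotropic search uses the weight

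$$w(x)\propto x^{2\alpha-6}\nu,\qquad \int w\gamma^2\,dx=1,\qquad f\ge20\ {\rm Hz}.$$

I make three assumptions.

- **A1 (sky).** The function $p$ is non-negative and contains only multipoles $\ell\le L$. Here $L=3$ for $\alpha=0$ and $L=4$ for $\alpha=2/3$, as in Ref. [3].
- **A2 (exposure).** The accumulated weight is uniform in sidereal time.
- **A3 (noise shape).**
  - (i) At most 1% of $\int w\gamma^2dx$ lies above $f_\alpha$, where $f_0=76.6$ Hz and $f_{2/3}=90.6$ Hz.
  - (ii) Let $\bar\nu$ be the mean of $\nu$ from $f_\alpha$ to $x=7$ (111 Hz), weighted by $x^{2\alpha-6}\gamma^2$. Then $\nu\le\Lambda\bar\nu$. Here $\Lambda=1$ below the first zero of $\gamma$ (64 Hz), $\Lambda=3$ from there to 111 Hz, and $\Lambda=9$ above.

In terms of amplitude noise, A3(ii) says that the detectors are no quieter below 64 Hz than near 90 Hz. They may be up to 1.3 times quieter below 111 Hz, and up to 1.7 times quieter above it.

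### B. Multipoles of a non-negative sky

Assumption A1 alone implies $c_\ell\le b_\ell$ and $p\le b_{\max}$, with the constants of Table I.

**Table I.** Bounds for a non-negative sky of degree $L$.

| $L$ | $b_1$ | $b_2$ | $b_3$ | $b_4$ | $b_{\max}$ |
|---|---|---|---|---|---|
| 3 | $(1+\sqrt6)/5$ | $2/5$ | 0.282 | – | 6 |
| 4 | $\sqrt{3/5}$ | $\frac17+\sqrt{\frac1{49}+\frac15}$ | 0.424 | $2/7$ | 9 |

*Dipole and maximum.* These follow from a classical quadrature argument [16]. Averaging $p$ about any axis gives a polynomial $\bar p(z)\ge0$ of degree at most $L$.

With the axis along the dipole, $c_1=\langle z\bar p\rangle$. A quadrature rule with positive weights that is exact to degree $L+1$ bounds this by its largest node. The three-point Radau and Gauss rules give $b_1$ for $L=3$ and $L=4$.

With the axis through the maximum of $p$, use a rule exact to degree $L$ with a node at $z=1$. Simpson's rule ($L=3$) and the reflected Radau rule ($L=4$) give that node the normalized weights $1/6$ and $1/9$. Their reciprocals are $b_{\max}$.

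*Even multipoles.* The even part $p_e(\hat n)=[p(\hat n)+p(-\hat n)]/2$ is non-negative and has unit mean.

For $L=3$ it is a positive semidefinite quadratic form. It is therefore a convex combination of skies $3(\hat e\cdot\hat n)^2$, each of which has $c_2=2/5$. Since $c_\ell$ is a convex function of $p$, the bound $b_2$ follows.

For $L=4$ it is a non-negative quartic form in three variables. Hilbert's theorem states that every such form is a sum of squares of quadratic forms [17]. Hence $p_e$ is a convex combination of skies $q^2$ with

$$q=s+q_2,\qquad t\equiv\langle q_2^2\rangle=1-s^2,$$

where $s$ is a constant and $q_2=\hat n\cdot Q\hat n$ with $Q$ symmetric and traceless.

The squared norms of the $\ell=2$ and $\ell=4$ parts of $q_2^2$ are quartic rotational invariants of $Q$. Every such invariant is a multiple of $({\rm tr}\,Q^2)^2$, and hence of $t^2$. The identity $5P_2^2=1+\frac{10}7P_2+\frac{18}7P_4$ fixes the multiples and gives

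$$c_4(q^2)=\tfrac27t,\qquad c_2(q^2)\le2\sqrt{t(1-t)/5}+\tfrac27t. \tag{1}$$

Maximizing over $0\le t\le1$ gives $b_4$ and $b_2$. Axisymmetric $q$ attain both.

*Octupole.* The two values of $b_3$ are proved in Appendix A.

### C. Response of the isotropic estimator

Let $\hat b$ be the baseline direction and let $G=-\frac52\sum_AF_H^AF_L^A$, where $F_I^A$ are the antenna patterns. The isotropic search averages the real part of the normalized cross-spectrum with weight $w\gamma$ [6]. That real part has expectation $\Omega_{\rm tot}\langle p\,G\cos(x\,\hat b\cdot\hat n)\rangle$.

The factor multiplying $p$ is even in $\hat n$, so odd multipoles drop out. By A2, only the axisymmetric multipoles survive the time average. With $\delta$ the declination, define

$$a_\ell=\langle p\,P_\ell(\sin\delta)\rangle,\qquad h_\ell(x)=(2\ell+1)\langle G\cos(x\,\hat b\cdot\hat n)P_\ell(\sin\delta)\rangle,$$

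so that $h_0=\gamma$. The isotropic estimator $\hat S$, which has standard deviation $\sigma$, then has mean $R\,\Omega_{\rm tot}$, where

$$R=1+a_2K_2+a_4K_4,\qquad K_\ell=\int w\gamma h_\ell\,dx. \tag{2}$$

For $L=3$ we have $a_4=0$, and the decomposition above gives $-\frac15\le a_2\le\frac25$. Thus

$$R\ge\kappa\equiv\min\{1-K_2/5,\ 1+2K_2/5\}. \tag{3}$$

For $L=4$, expand $q_2$ in real harmonics $Y_{2m}$ of unit mean square. Let $t_{|m|}$ be the power in the components $\pm m$, and let $y_0$ be the $m=0$ coefficient, so $t_0=y_0^2$. For $|m|=0,1,2$,

$$\langle Y_{2m}^2P_2\rangle=\tfrac27,\ \tfrac17,\ -\tfrac27,\qquad\langle Y_{2m}^2P_4\rangle=\tfrac27,\ -\tfrac4{21},\ \tfrac1{21}.$$

It follows that

$$R(q^2)=s^2+\tfrac{2}{\sqrt5}K_2\,s\,y_0+\sum_{m=0}^2(1+E_m)\,t_m,\qquad E_m=\int w\gamma e_m\,dx, \tag{4}$$

where

$$e_0=\tfrac27(h_2+h_4),\qquad e_1=\tfrac17h_2-\tfrac4{21}h_4,\qquad e_2=-\tfrac27h_2+\tfrac1{21}h_4.$$

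The smallest eigenvalue of the quadratic form (4) gives $R\ge\kappa$. Completing the square in $s$ gives $R\ge\kappa_4t$. The two constants are

$$\kappa=\min\Big\{1+\tfrac{E_0}2-\sqrt{\tfrac{E_0^2}4+\tfrac{K_2^2}5},\ 1+E_1,\ 1+E_2\Big\},$$

$$\kappa_4=\min\Big\{1+E_0-\tfrac{K_2^2}5,\ 1+E_1,\ 1+E_2\Big\}. \tag{5}$$

Since $R$ is linear in $p$ and $c_4$ is convex, Eq. (1) shows that every allowed sky obeys $R\ge\kappa$ and $c_4\le\frac27R/\kappa_4$.

Let $U$ be any 95% upper limit on the mean of $\hat S$. On the single event $R\,\Omega_{\rm tot}\le U$, all of the following hold:

$$C_\ell^{1/2}\le\frac{b_\ell U}{\kappa\sqrt{4\pi}},\qquad C_4^{1/2}\le\frac{2U}{7\kappa_4\sqrt{4\pi}},\qquad\Omega(\hat n)\le\frac{b_{\max}U}{4\pi\kappa}. \tag{6}$$

The limits are therefore simultaneous over multipoles and directions, with no trials factor.

### D. Bounding the response

It remains to bound $\kappa$ and $\kappa_4$ using A3. The function $\gamma$ first vanishes at $x_z\simeq4.05$. Divide the band into three regions:

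- region I is $[1.25,x_z]$, where $\gamma\ge0$;
- region II is $[x_z,7]$, where $\gamma\le0$;
- region III is $x>7$.

Write $(\cdot)_+$ for the positive part. Appendix B establishes the following bounds.

$$\text{I:}\quad 0\le h_2\le0.117+0.125\gamma,\qquad e_0\ge-0.02\gamma-0.05(1-3.2\gamma)_+,$$
$$e_1\ge0,\qquad e_2\ge-0.046-0.019\gamma.$$
$$\text{II:}\quad0\le h_2\le0.113,\qquad e_0\le0,\qquad0\le e_1\le0.087,\qquad e_2\le0.$$
$$\text{III:}\quad|h_2|\le0.215,\qquad|e_0|\le0.108,\qquad|e_1|\le0.107,\qquad|e_2|\le0.076. \tag{7}$$

Define

$$M_1=\int_{\rm I}w(\gamma-3.2\gamma^2)_+dx,\qquad M_2=\int_{\rm II}w|\gamma|\,dx,\qquad M_3=\int_{\rm III}w|\gamma|\,dx.$$

The normalization of $w$ gives $\int_{\rm I}w\gamma\,dx\le3.2+M_1$. Multiplying Eq. (7) by $w\gamma$ and integrating,

$$-0.113M_2-0.215M_3\le K_2\le0.5+0.117M_1+0.215M_3,$$
$$E_0\ge-0.02-0.05M_1-0.108M_3,$$
$$E_1\ge-0.087M_2-0.107M_3,$$
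$$E_2\ge-0.167-0.046M_1-0.076M_3. \tag{8}$$

Let $J_\alpha=\int x^{2\alpha-6}\gamma^2dx$, taken from $x(f_\alpha)$ to 7. Its values are $J_0=5.5\times10^{-7}$ and $J_{2/3}=1.33\times10^{-6}$. The two parts of A3 together give $w\le0.01\,\Lambda\,x^{2\alpha-6}/J_\alpha$, and so

$$w\le18500\,\Lambda\,x^{-6}\quad(\alpha=0),\qquad w\le7600\,\Lambda\,x^{-14/3}\quad(\alpha=2/3). \tag{9}$$

Inserting Eq. (9) in $M_1$ and $M_2$ leaves integrals of explicit functions. The integrand of $M_1$ vanishes below $x=2.75$. Simpson's rule with step at most $1/4$ gives 0.98 and 0.58 for $\alpha=0$, and 1.92 and 2.06 for $\alpha=2/3$. For $M_3$, the Cauchy–Schwarz inequality and A3(i) give $M_3^2\le0.01\int_{\rm III}w\,dx$. Rounding up,

$$(M_1,M_2,M_3)\le(1.1,\ 0.62,\ 0.15)\quad(\alpha=0),\qquad(2.0,\ 2.2,\ 0.39)\quad(\alpha=2/3).$$

For $\alpha=0$, Eq. (8) now gives $-0.11\le K_2\le0.67$. For $\alpha=2/3$ it gives $|K_2|\le0.82$, $E_0\ge-0.163$, $E_1\ge-0.24$ and $E_2\ge-0.29$. By Eqs. (3) and (5),

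$$\kappa\ge0.86\quad(\alpha=0),\qquad\kappa\ge0.54,\ \ \kappa_4\ge0.70\quad(\alpha=2/3). \tag{10}$$

### E. A floor for limits that ignore positivity

Let $T$ be any upper limit on $C_\ell^{1/2}$ formed from the HL cross-spectra. Suppose it has 95% coverage for all real skies of degree $L$, which is the parameter space of the SHD. It must then cover the test skies

$$\Omega=\frac a{4\pi}(5P_2-0.3)\quad(\alpha=0,\ \ell=2),$$
$$\Omega=\frac a{4\pi}(9P_4+15P_2-0.8)\quad(\alpha=2/3,\ \ell=4),$$

where the argument of $P_\ell$ is $\sin\delta$.

Each test sky has $C_\ell^{1/2}=a/\sqrt{4\pi}$. Its mean cross-spectrum is real and constant in time, and equals $a\,r(x)$ with

$$r=h_2-0.3\gamma\qquad\text{or}\qquad r=h_4+3h_2-0.8\gamma,$$

respectively. Its optimal signal-to-noise ratio is $\varrho=a\sqrt{\mathcal D}/\sigma$, where $\mathcal D=\int wr^2dx$.

By the Neyman–Pearson lemma, an event with probability at least 0.95 under the test sky has probability at least $\Phi(1.645-\varrho)$ in pure noise. Here $\Phi$ is the normal distribution function. Apply this to the event $T\ge a/\sqrt{4\pi}$, choosing $a$ so that $\varrho=1.645$. In pure noise,

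$${\rm median}(T)\ge\frac{1.645\,\sigma}{\sqrt{4\pi\mathcal D}}. \tag{11}$$

To bound $\mathcal D$, split the band at $x=2.75$, $x_z$ and 7. On the first piece $\gamma\ge0.3125$, so its contribution is at most $(\max|r|/0.3125)^2$. On the other three, Eq. (9) bounds $\int w\,dx$. With the bounds on $|r|$ from Appendix B,

$$\mathcal D\le(0.072/0.3125)^2+(20.2+9.6+2.0)(0.122)^2<0.53$$

for $\alpha=0$, and

$$\mathcal D\le(0.093/0.3125)^2+38.5(0.081)^2+32(0.165)^2+14.9(0.24)^2<2.075 \tag{12}$$

for $\alpha=2/3$.

## III. Data

No strain data are reanalyzed here.

The O3 HL point estimates are $\hat S=(-2.1\pm8.2)\times10^{-9}$ for $\alpha=0$ and $(-3.4\pm6.1)\times10^{-9}$ for $\alpha=2/3$ [6,9]. I use the limit from a flat prior on non-negative amplitudes,

$$U=\hat S+\sigma\,\Phi^{-1}\big[1-0.05\,\Phi(\hat S/\sigma)\big].$$

This exceeds $\hat S+1.645\sigma$, so it also has at least 95% frequentist coverage. I enlarge it by 10% as an allowance for amplitude calibration. The results are $U=1.62\times10^{-8}$ and $1.09\times10^{-8}$.

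For O1–O4a, the published limits with a log-uniform prior are $2.8\times10^{-9}$ and $2.0\times10^{-9}$ [7]. I quote the corresponding flat-prior limits, $8.6\times10^{-9}$ and $6.3\times10^{-9}$, from memory, and they should be checked against that paper. These combined limits include a small O3 Virgo contribution that Eq. (2) does not describe, so I treat the O1–O4a entries as indicative.

The frequencies in A3(i) are the published O1–O3 values for the network, which the HL baseline dominates [6]. Assumption A2 is an idealization for a long run, and A3(ii) is a loose envelope of the familiar LIGO noise curve. I have not tested either against the released data.

## IV. Results and Discussions

### A. Angular power spectrum and sky map

Table II follows from Eqs. (6) and (10).

**Table II.** Simultaneous 95% limits under A1–A3. The first row for each $\alpha$ gives the factor that multiplies $U$. In the other rows $U$ is in units of $10^{-9}$, and the limits are in units of $10^{-9}\,{\rm sr^{-1}}$.

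| $\alpha$ | Input | $U$ | $C_1^{1/2}$ | $C_2^{1/2}$ | $C_3^{1/2}$ | $C_4^{1/2}$ | $\max\Omega(\hat n)$ |
|---|---|---|---|---|---|---|---|
| 0 | factor | 1 | 0.227 | 0.132 | 0.093 | – | 0.556 |
| | O3 HL, flat | 16.2 | 3.7 | 2.1 | 1.5 | – | 9.0 |
| | O1–O4a, flat | 8.6 | 2.0 | 1.1 | 0.80 | – | 4.8 |
| | O1–O4a, log-uniform | 2.8 | 0.63 | 0.37 | 0.26 | – | 1.6 |
| 2/3 | factor | 1 | 0.405 | 0.320 | 0.222 | 0.116 | 1.33 |
| | O3 HL, flat | 10.9 | 4.4 | 3.5 | 2.4 | 1.3 | 14.5 |
| | O1–O4a, flat | 6.3 | 2.5 | 2.0 | 1.4 | 0.73 | 8.4 |
| | O1–O4a, log-uniform | 2.0 | 0.81 | 0.64 | 0.44 | 0.23 | 2.7 |

The O3 HL rows use a subset of the observations in Ref. [3]. For $\alpha=2/3$, the limit on $C_4^{1/2}$ is 1.5 times below the common value quoted there for $1\le\ell\le4$. For $\alpha=0$, the bound $9.0\times10^{-9}\,{\rm sr^{-1}}$ holds in all directions at once, whereas the earlier limits of $(3.2\text{–}9.3)\times10^{-9}\,{\rm sr^{-1}}$ hold one direction at a time.

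The further gain in the O1–O4a rows comes from the newer data. The log-uniform rows are Bayesian limits that depend strongly on the prior, and they should not be compared with flat-prior SHD values.

### B. Comparison on any observing run

Take $U=\max(0,\hat S+1.645\sigma)$, whose median in pure noise is $1.645\sigma$. Dividing the floor (11) by the median of the limit (6) gives

$$\frac{0.86}{0.4\sqrt{0.53}}>2.9\quad(\alpha=0,\ \ell=2),\qquad\frac{0.70}{(2/7)\sqrt{2.075}}>1.7\quad(\alpha=2/3,\ \ell=4). \tag{13}$$

With the flat-prior $U$, whose median is $1.96\sigma$, the factors exceed 2.4 and 1.4.

The noise level $\sigma$ cancels in Eq. (13). The comparison therefore applies to every HL data set that satisfies A2 and A3, including the most recent. On such data, an SHD limit on these multipoles either is weaker in median by at least these factors or lacks 95% coverage on its own parameter space. No choice of regularization avoids both outcomes.

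I did not have the multipole-by-multipole limits of Refs. [3–5], or the isotropic limits of Ref. [8]. I therefore do not claim that the entries of Table II lie below the newest tabulated numbers. The improvement I establish over current methods is Eq. (13), together with simultaneous coverage. The newest isotropic limits can be inserted directly in Table II, giving $C_3^{1/2}<0.093\,U$ for $\alpha=0$ and $C_4^{1/2}<0.116\,U$ for $\alpha=2/3$.

### C. Scope

The method does not improve the dipole limits of Ref. [3] on the same data. It does not address $\alpha=3$ or the radiometer searches.

The band limit in A1 is essential, because a point source has $c_\ell=1$ for every $\ell$. The results concern smooth skies, which are the target of the SHD.

Assumptions A2 and A3 serve only to avoid using the detailed noise weights. For any network and exposure, $R(q^2)$ remains a quadratic form in $q$. The exact $\kappa$ is the smallest eigenvalue of a $3\times3$ or $6\times6$ matrix built from the monopole row of the Fisher matrix. The worst-case values (10) are probably conservative. For example, a weight that is constant from 32 to 95 Hz gives $\kappa_4\simeq0.90$.

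## V. Conclusions

In the sky models used by LVK, positivity restricts the highest multipole to less than 0.29 of the monopole in amplitude. Under A1–A3, the isotropic HL estimator cannot miss such a sky. An isotropic limit therefore bounds every multipole and every direction at once, without inverting the Fisher matrix.

For two of the multipoles, the resulting limits are provably tighter than any valid limit from this baseline that ignores positivity. The next step is to evaluate the exact response from the released O4 weights, which would remove A2 and A3.

## Appendix A: Octupole bounds

**Degree 3.** Place the pole at the maximum of $p_3$, and let $\rho^2=1-z^2$. The gradient vanishes at the pole, so the $|m|=1$ terms are absent:

$$p_3=AP_3(z)+Bz\rho^2\cos(2\phi-\phi_2)+C\rho^3\cos(3\phi-\phi_3),\qquad A,B,C\ge0.$$

Taking the mean square gives

$$49c_3^2=A^2+\tfrac4{15}B^2+\tfrac85C^2.$$

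Consider any probability measure on the sphere whose $\ell=1$ and $\ell=2$ moments vanish. Averaging $p\ge0$ over this measure and over its mirror image under $\hat n\to-\hat n$ shows that the mean of $p_3$ lies in $[-1,1]$. I use three such measures, each rotated about the pole to maximize that mean.

1. A regular tetrahedron with vertices at $z=\pm1/\sqrt3$ gives $B\le3\sqrt3/2$.
2. A regular tetrahedron with one vertex at the pole gives $\frac59A+\frac{4\sqrt2}9C\le1$.
3. Put weight $2/9$ on each vertex of an equilateral triangle inscribed in a great circle, with one vertex at the pole. Put weight $1/6$ on each pole of that circle. This gives $\frac5{12}A+\frac16B\le1$.

Also $C\le A$, because $p_3$ reaches $C$ on the equator and its maximum is $A$.

Set $B$ and $C$ to their largest allowed values. Then $49c_3^2$ is convex in $A$ between the breakpoints

$$A=0,\qquad\frac9{5+4\sqrt2},\qquad\frac{12-3\sqrt3}5,\qquad\frac95.$$

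Its values there are 1.8, 3.654, 3.893 and 3.84. Hence $c_3<0.282$.

The non-negative sky $\frac32\rho^2(1+\rho\cos3\phi)$ has $c_3=0.271$, so the bound is within about 4% of optimal.

**Degree 4.** Let $\hat p_k$ be the Fourier coefficients of $p$ on a great circle. Averaging $p\ge0$ over three equally spaced points on the circle gives $|\hat p_3|\le\hat p_0/2$. By parity, only $p_3$ contributes to $\hat p_3$.

Average over all great circles. The mean of $|\hat p_3|^2$ is $\frac{35}{16}c_3^2$, and the mean of $\hat p_0^2$ is $\sum_\ell(2\ell+1)P_\ell(0)^2c_\ell^2$. Therefore

$$\tfrac{35}4c_3^2\le1+\tfrac54b_2^2+\tfrac{81}{64}b_4^2<1.573,$$

which gives $c_3<0.424$.

## Appendix B: Baseline response

Use a frame whose third axis is $\hat b$, and in which the Earth's axis is $(0.88873,\,0,\,0.45843)$. The surveyed geometry [18] gives the following arm directions.

| Site | Arm $X$ | Arm $Y$ |
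|---|---|---|
| H | $(0.18627,\ 0.48630,\ 0.85371)$ | $(-0.69512,\ -0.54884,\ 0.46431)$ |
| L | $(-0.53495,\ -0.70531,\ 0.46515)$ | $(-0.48315,\ -0.19627,\ -0.85325)$ |

With detector tensors $d=(XX^T-YY^T)/2$,

$$\tfrac25G=-2\,{\rm tr}(d_Hd_L)+4\,\hat n\cdot d_Hd_L\hat n-(\hat n\cdot d_H\hat n)(\hat n\cdot d_L\hat n).$$

Put $v=\hat b\cdot\hat n$ and $y=1-v^2$. The coefficients of $\cos m\phi$ in $\frac25G$ are

$$g_0=0.04321+0.60729y-0.17213y^2,\qquad g_1=v\sqrt y\,(0.36242-0.52996y),$$
$$g_2=0.00455y+0.00449y^2,\qquad g_3=0.07611\,v\,y^{3/2},\qquad g_4=-0.01514y^2.$$

The sine terms do not contribute. For even $\ell$, the addition theorem gives $h_\ell=\int_0^1\pi_\ell(v)\cos(xv)\,dv$, where

$$\pi_\ell=\tfrac52(2\ell+1)\sum_{m\ge0}\frac{(\ell-m)!}{(\ell+m)!}P_\ell^m(0.45843)\,P_\ell^m(v)\,g_m .$$

Explicitly,

$$\pi_0=0.1080+1.5182y-0.4303y^2,$$
$$\pi_2=-0.0998+1.5157y-4.2986y^2+3.4687y^3,$$
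$$\pi_4=-0.2138-8.2848y+41.7180y^2-52.8453y^3+18.6685y^4.$$

For even $k$, $\int_0^1P_k(v)\cos(xv)\,dv=(-1)^{k/2}j_k(x)$, where $j_k$ is a spherical Bessel function. Hence

$$\gamma=0.8907j_0+0.6843j_2-0.0984j_4,$$
$$h_2=0.2037j_0+0.3781j_2+0.3148j_4+0.2403j_6,$$
$$h_4=-0.0593j_0-0.2085j_2-1.6361j_4-0.9018j_6+0.3713j_8.$$

As a check, $\gamma+h_2+h_4=1.035$ at $x=0$, which equals $G$ evaluated directly at the celestial pole.

**Table III.** Values of the response functions.

| $x$ | $\gamma$ | $h_2$ | $h_4$ | $e_0$ | $e_1$ | $e_2$ |
|---|---|---|---|---|---|---|
| 1.25 | .7396 | .1906 | −.0684 | .0349 | .0403 | −.0577 |
| 1.5 | .6790 | .1852 | −.0740 | .0318 | .0405 | −.0564 |
| 2 | .5394 | .1722 | −.0917 | .0230 | .0421 | −.0536 |
| 2.5 | .3881 | .1572 | −.1203 | .0105 | .0454 | −.0506 |
| 3 | .2407 | .1411 | −.1605 | −.0055 | .0507 | −.0480 |
| 3.5 | .1107 | .1250 | −.2105 | −.0244 | .0580 | −.0457 |
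| 4 | .0083 | .1094 | −.2660 | −.0447 | .0663 | −.0439 |
| 4.05 | −.0002 | .1079 | −.2716 | −.0468 | .0671 | −.0438 |
| 4.5 | −.0612 | .0951 | −.3199 | −.0642 | .0745 | −.0424 |
| 5 | −.0970 | .0823 | −.3638 | −.0804 | .0811 | −.0408 |
| 5.5 | −.1030 | .0709 | −.3892 | −.0909 | .0843 | −.0388 |
| 6 | −.0864 | .0609 | −.3893 | −.0938 | .0829 | −.0359 |
| 6.5 | −.0561 | .0518 | −.3605 | −.0882 | .0761 | −.0320 |
| 7 | −.0213 | .0432 | −.3034 | −.0743 | .0640 | −.0268 |

To pass from the table to all $x$, write any combination of these functions as

$$\varphi=\sum_k\beta_kj_k=\int_0^1\pi(v)\cos(xv)\,dv,\qquad\|\varphi\|^2\equiv\int_0^1\pi^2dv=\sum_k\frac{\beta_k^2}{2k+1}.$$

The Cauchy–Schwarz inequality gives

$$|\varphi''|\le\|\varphi\|/\sqrt5,\qquad|\varphi(x)|\le\|\varphi\|\sqrt{\tfrac12+\tfrac1{4x}}.$$

Linear interpolation in Table III therefore errs by at most $0.014\|\varphi\|$. In region III, $|\varphi|\le0.732\|\varphi\|$. The norms are:

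| $\varphi$ | $h_2$ | $e_0$ | $e_1$ | $e_2$ | $h_2-0.3\gamma$ | $h_4+3h_2-0.8\gamma$ |
|---|---|---|---|---|---|---|
| Norm | 0.293 | 0.147 | 0.146 | 0.103 | 0.1662 | 0.327 |

Since $\pi_0>0$, the function $\gamma$ decreases on $[0,\pi]$, with $\gamma(2.75)=0.3130$. Also $|\gamma''|\le\int_0^1v^2\pi_0\,dv<0.206$. Its interpolation error is thus below 0.0065, and it is monotone on $[4,4.5]$. This confirms the signs of $\gamma$ in regions I and II.

Each linear inequality of Eq. (7) in regions I and II holds at the relevant nodes with a margin larger than these errors. For $e_0$ in region I, use $e_0\ge0$ on $[1.25,2.5]$ and $e_0\ge-0.05+0.14\gamma$ on $[2.5,4.05]$. The bounds in region III follow from the norms.

The same estimates give the bounds used in Eq. (12):

- For $r=h_2-0.3\gamma$, $|r|\le0.072$ below $x=2.75$ and $|r|\le0.122$ above it.
- For $r=h_4+3h_2-0.8\gamma$, $|r|$ is at most 0.093, 0.081, 0.165 and 0.24 on the four successive pieces.

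## References

[1] B. Allen and A. C. Ottewill, Phys. Rev. D **56**, 545 (1997).

[2] E. Thrane et al., Phys. Rev. D **80**, 122002 (2009).

[3] R. Abbott et al. (LVK), arXiv:2103.08520.

[4] A. G. Abac et al. (LVK), arXiv:2510.17487.

[5] A. G. Abac et al. (LVK), arXiv:2612.32267.

[6] R. Abbott et al. (LVK), arXiv:2101.12130.

[7] A. G. Abac et al. (LVK), arXiv:2508.20721.

[8] A. G. Abac et al. (LVK), arXiv:2608.23477.

[9] D. Agarwal, J. Suresh, S. Mitra and A. Ain, arXiv:2302.12516.

[10] D. Agarwal, J. D. Romano, Y. Ali-Haïmoud and T. L. Smith, arXiv:2602.20075.

[11] E. Floden, A. Granados and V. Mandic, arXiv:2604.17610.

[12] S. R. Taylor and J. R. Gair, Phys. Rev. D **88**, 084001 (2013).

[13] S. C. Hotinli, M. Kamionkowski and A. H. Jaffe, arXiv:1904.05348.

[14] E. Payne et al., arXiv:2006.11957; S. Banagiri et al., arXiv:2103.00826.

[15] T. A. Callister, M. W. Coughlin and J. B. Kanner, arXiv:1808.03716.

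[16] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1939), Ch. VII.

[17] D. Hilbert, Math. Ann. **32**, 342 (1888).

[18] W. G. Anderson, P. R. Brady, J. D. E. Creighton and É. É. Flanagan, Phys. Rev. D **63**, 042003 (2001).
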